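\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-nn}{Theorem}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fr}{frac}

\begin{document}

\title[Special representation by rounding and averaging]
{Special representation of Borel flows \\ by rounding and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Slutsky proved a Borel form of Katok's special representation theorem: every free Borel
  \(\R^{d}\)-flow is a special flow over a free Borel \(\Z^{d}\)-action, and the generating cocycle
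  can be made bi-Lipschitz with constants as close to \(1\) as desired. We give a short proof. The
  displacement between points of an orbit is rounded to an integer-valued cocycle, which is then
  averaged once over a large cube.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Overview}
\label{sec:overview}

Ambrose and Kakutani~\cite{Ambrose,AK} showed how to recover a measure-preserving \(\R\)-flow from a
transformation and a ceiling function, and Wagh~\cite{Wagh} did the same for Borel flows. In higher
dimensions the ceiling function gives way to an \(\R^{d}\)-valued cocycle over a \(\Z^{d}\)-action.
Katok~\cite{Katok} proved that every free ergodic measure-preserving \(\R^{d}\)-flow has such a
representation, with a cocycle that distorts distances arbitrarily little.
Slutsky~\cite[Theorem~4.3]{Slutsky} obtained this conclusion for all free Borel \(\R^{d}\)-flows,
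where no null set may be discarded. The purpose of this note is to give a simpler proof of Slutsky's
theorem.

The only earlier proof known to us is the one in~\cite{Slutsky}. It exhausts the orbits by a toast,
that is, by nested regions with well separated boundaries, and builds a new flow as a limit of
partial actions on these regions. At each stage the lattices in the smaller regions are aligned with
the lattice in a larger one by bi-Lipschitz homeomorphisms, which have to be constructed and glued
together. To keep this process Borel, the regions are arranged to have only countably many
configurations.

We treat integrality and the Lipschitz estimate separately. First, we send each point to infinity
along a sequence of markers and round its steps to integer vectors. The rounding errors of two points
at distance at most \(L\) differ at no more than two stages. This gives a \(\Z^{d}\)-valued cocycle
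which, on such pairs, is within \(2\) of the true displacement, however large \(L\) is. Second, we
average over a cube of side \(L\), which turns the bounded error into an error with Lipschitz
constant \(2d/L\). The base of the special flow is the set where the average lies in \(\Z^{d}\). No
maps are extended or glued, no limit of actions is taken, and Borel measurability can be read off the
formulas. Apart from textbook facts, the only result used without proof is Kechris's theorem on
lacunary cross-sections~\cite{Kechris92}.

Several ingredients come from earlier work. The markers are those of Boykin and Jackson~\cite{BJ},
which are also the starting point of the toast in~\cite{Slutsky}. The rule by which points move is a
pointwise form of the idea of keeping boundaries of different scales apart. That idea underlies the
toasts of Gao, Jackson, Krohne, and Seward (see~\cite{GJKS} and~\cite[Appendix~A]{MU}) and the work
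of Conley, Jackson, Marks, Seward, and Tucker-Drob on the asymptotic separation index~\cite{CJMST}.
Marks and Unger~\cite{MU} used toasts for a related rounding problem, that of real-valued flows in
graphs. Finally, Clark and Sadun~\cite[Section~4]{CS}, following Julien and Sadun~\cite{JS}, average
an integral cohomology class to make a tiling space fiber over a torus after a small change of
shapes. Our second step is a Borel version of their argument. For tiling spaces suitable integral
classes may fail to exist~\cite{CS}, and the point of our first step is that for Borel flows they are
easy to produce.

\subsection{Structure of the paper}
\label{sec:structure}

Section~\ref{sec:cross-sections} fixes the notation and proves the two known facts about
cross-sections that we need. Section~\ref{sec:rounding-averaging} contains the rounding and the
averaging, and deduces Theorem~\ref{thm:grid}, which provides an integer grid after a small time
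change. Section~\ref{sec:special} recalls the definition of a special flow and derives the
representation theorem, Theorem~\ref{thm:main}.

\section{Cross-sections}
\label{sec:cross-sections}

\subsection{Notation}
\label{sec:notation}

Fix a free Borel action \((x,r) \mapsto x + r\) of \(\R^{d}\) on a standard Borel space \(X\), and let
\(E\) be its orbit equivalence relation. For \((x,y) \in E\) we write \(y - x\) for the unique vector
\(r\) with \(x + r = y\). A \textbf{cocycle on \(E\)} is a map \(\beta : E \to \R^{d}\) such that
\[ \beta(x,z) = \beta(x,y) + \beta(y,z) \]
whenever \(x,y,z\) share an orbit. The displacement \((x,y) \mapsto y - x\) is an example.

The theorems are stated for an arbitrary norm \(\norm{\cdot}\) on \(\R^{d}\). The constructions use the
maximum norm, denoted by \(|\cdot|\). Congruence modulo \(\Z^{d}\) is denoted by \(\equiv\), and
\(\fr(r) \in [0,1)^{d}\) is the coordinatewise fractional part of \(r\).

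An \textbf{\(a\)-separated cross-section}, \(a > 0\), is a Borel set \(\mathcal{C} \subseteq X\) that
meets every orbit and satisfies \(|c' - c| > a\) for all distinct \(c, c' \in \mathcal{C}\) in the same
orbit. For such a set we put
\[ \dist(x,\mathcal{C}) = \min\{|c - x| : c \in \mathcal{C},\ (x,c) \in E\}. \]

The set \(E\) and the displacement are Borel, because \((x,r) \mapsto (x,x+r)\) is a Borel
injection~\cite[15.2]{Kechris95}. By the Luzin--Novikov theorem~\cite[18.10]{Kechris95}, the points of
\(\mathcal{C}\) in the orbit of \(x\) can be listed by a sequence of Borel functions of \(x\). Hence
\(\dist(\,\cdot\,,\mathcal{C})\) is Borel, and so is the map to the nearest point of \(\mathcal{C}\) on
the set where that point is unique.

\subsection{Markers}
\label{sec:markers}

We use the following special case of~\cite[Corollary~1.2]{Kechris92}.

\begin{theorem-nn}[Kechris]
  A free Borel \(\R^{d}\)-flow has an \(a\)-separated cross-section for every \(a > 0\).
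\end{theorem-nn}

The next two lemmas and their proofs are known. The first is the existence of cocompact
cross-sections, due to Conley, in the form given in~\cite[Section~2]{SlutskyLOE}. The second is due to
Boykin and Jackson~\cite{BJ}; see also~\cite[Lemma~A.2]{MU}.

\begin{lemma}
  \label{lem:net}
  For every \(a > 0\) there is an \(a\)-separated cross-section \(\mathcal{D}\) such that
  \(\dist(x,\mathcal{D}) \le a\) for all \(x \in X\).
\end{lemma}

\begin{proof}
  Take an \(a\)-separated cross-section \(\mathcal{D}_{0}\), enumerate \(\Q^{d}\) as
  \((q_{k})_{k \ge 0}\), and put
  \[ \mathcal{D}_{k+1} = \mathcal{D}_{k} \cup
    \{x \in \mathcal{D}_{0} + q_{k} : \dist(x,\mathcal{D}_{k}) > a\}. \]
  The union \(\mathcal{D}\) of these sets is an \(a\)-separated cross-section. The inequality
  \(\dist(x,\mathcal{D}) \le a\) holds on \(\mathcal{D}_{0} + \Q^{d}\), which is dense in every orbit,
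  so it holds everywhere.
\end{proof}

\begin{lemma}
  \label{lem:markers}
  Let \((a_{n})_{n \ge 1}\) be positive reals tending to infinity. There are \(6a_{n}\)-separated
  cross-sections \(\mathcal{C}_{n}\) such that every \(x \in X\) satisfies
  \(\dist(x,\mathcal{C}_{n}) \le a_{n}\) for infinitely many \(n\).
\end{lemma}

\begin{proof}
  Let \(\mathcal{D}_{n}\) be given by Lemma~\ref{lem:net} for \(a = 6a_{n}\), and let
  \(V = \{-6, \ldots, 6\}^{d}\). For all \(x\) and \(n\) there is \(v \in V\) with
  \(\dist(x, \mathcal{D}_{n} + a_{n}v) \le a_{n}/2\). Since \(V\) is finite, for every \(x\) some
  \(v \in V\) satisfies
  \[ \liminf_{n \to \infty} \frac{\dist(x, \mathcal{D}_{n} + a_{n}v)}{a_{n}} \le \frac{1}{2}. \]
  Let \(v(x)\) be the lexicographically least such vector. The left-hand side is Borel in \(x\), and it
  is constant on orbits because \(a_{n} \to \infty\). The same is therefore true of \(v(x)\), and the
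  sets \(\mathcal{C}_{n} = \{x : x - a_{n}v(x) \in \mathcal{D}_{n}\}\) are as required.
\end{proof}

\section{Rounding and averaging}
\label{sec:rounding-averaging}

\subsection{Rounding}
\label{sec:rounding}

The main step is to make the displacement integer-valued by a correction whose size at scale \(L\)
does not depend on \(L\).

\begin{lemma}
  \label{lem:rounding}
  For every \(L > 0\) there is a Borel cocycle \(\beta\) on \(E\) such that
  \begin{enumerate}[\upshape(a)]
  \item \((y - x) + \beta(x,y) \in \Z^{d}\) for all \((x,y) \in E\);
  \item \(|\beta(x,y)| \le 2\) whenever \(|y - x| \le L\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:markers} with \(a_{n} = 10^{n}L\). For \(x \in X\) put \(x_{0} = x\) and, for
  \(n \ge 1\),
  \[
    x_{n} =
    \begin{cases}
      c & \text{if \(c \in \mathcal{C}_{n}\) and \(|c - x_{n-1}| \le 3a_{n}\)},\\
      x_{n-1} & \text{if there is no such \(c\)}.
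    \end{cases}
  \]
  There is at most one such \(c\), as \(\mathcal{C}_{n}\) is \(6a_{n}\)-separated. Note that
  \begin{equation}
    \label{eq:drift}
    |x_{n-1} - x| \le 3(a_{1} + \cdots + a_{n-1}) \le a_{n}/3.
  \end{equation}
  Call \(n \ge 1\) a \textbf{stop} of \(x\) if \(\dist(x_{n-1}, \mathcal{C}_{n}) \le 2a_{n}\). By
  Eq.~\eqref{eq:drift} and the choice of the \(\mathcal{C}_{n}\), every point has infinitely many stops.

  We round only at the stops. If \(n\) is a stop of \(x\), let \(k\) be the preceding stop, or \(0\) if
  there is none, and set \(e_{n}(x) = \fr(x_{n} - x_{k})\). If \(n\) is not a stop, set
  \(e_{n}(x) = 0\). The maps \(e_{n} : X \to [0,1)^{d}\) are Borel, and telescoping gives
  \begin{equation}
    \label{eq:telescope}
    e_{1}(x) + \cdots + e_{n}(x) \equiv x_{n} - x \quad \text{for every stop \(n\) of \(x\)}.
  \end{equation}

  \begin{claim*}
    Suppose that \(m\) is a stop of \(x\) or of \(y\), and that \(|y - x| \le a_{m}/3\). Then
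    \(x_{n} = y_{n}\) for all \(n \ge m\), the two points have the same stops after \(m\), and
    \(e_{n}(x) = e_{n}(y)\) for all \(n > m\) with at most one exception.
  \end{claim*}

  By symmetry, assume that \(m\) is a stop of \(x\), so \(|c - x_{m-1}| \le 2a_{m}\) for some
  \(c \in \mathcal{C}_{m}\). Eq.~\eqref{eq:drift}, applied to both points, gives
  \(|y_{m-1} - x_{m-1}| \le a_{m}\). Thus \(|c - y_{m-1}| \le 3a_{m}\) and \(x_{m} = c = y_{m}\). The
  later terms of the sequence and the later stops are determined by the \(m\)th term, so they agree.
  For \(n > m\), the values \(e_{n}(x)\) and \(e_{n}(y)\) can then differ only at the first stop after
  \(m\), since at any subsequent stop the preceding stop \(k\) is common to both points and exceeds
  \(m\). This proves the claim.

  Now define
  \[ \beta(x,y) = \sum_{n \ge 1} \bigl(e_{n}(y) - e_{n}(x)\bigr). \]
  For any \((x,y) \in E\), the claim applies to a sufficiently large stop \(m\) of \(x\). The sum
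  therefore has finitely many non-zero terms, and \(\beta\) is a Borel cocycle. Using
  Eq.~\eqref{eq:telescope} at a sufficiently large common stop \(n\), we get
  \[ \beta(x,y) \equiv (y_{n} - y) - (x_{n} - x) = x - y, \]
  which is~(a). If \(|y - x| \le L\), let \(m\) be the least number that is a stop of \(x\) or of \(y\).
  The terms with \(n < m\) vanish. Since \(L \le a_{m}/3\), the claim shows that at most one term with
  \(n > m\) is non-zero. This leaves at most two terms, each of norm less than \(1\), and~(b) follows.
\end{proof}

\begin{remark}
  \label{rem:toast}
  The gap between the radii \(2a_{n}\) and \(3a_{n}\) does the work of a toast. Indeed, for
  \(c \in \mathcal{C}_{n}\) let \(P_{n,c}\) consist of the points \(x\) that have \(n\) as a stop and
  satisfy \(x_{n} = c\). By the claim, for \(m < n\) the \(L\)-neighborhood of any \(P_{m,c'}\) is either
  contained in \(P_{n,c}\) or disjoint from it. We have no need to consider the shapes of these sets.
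\end{remark}

\subsection{Averaging}
\label{sec:averaging}

The cocycle \(\beta\) is discontinuous along orbits. One average replaces it with a cohomologous
cocycle that has a small Lipschitz constant.

\begin{lemma}
  \label{lem:averaging}
  Let \(L\) and \(\beta\) be as in Lemma~\ref{lem:rounding}, let \(Q = [0,L)^{d}\), and put
  \[ u(x) = \frac{1}{L^{d}} \int_{Q} \beta(x, x+s)\, ds, \qquad
    \gamma(x,y) = \beta(x,y) + u(y) - u(x). \]
  Then \(u\) is Borel, \(\gamma\) is a Borel cocycle, and \(|\gamma(x,y)| \le 2dL^{-1}|y - x|\) for all
  \((x,y) \in E\).
\end{lemma}

\begin{proof}
  The integrand is bounded and Borel on \(X \times Q\), so \(u\) is Borel and \(\gamma\) is a Borel
  cocycle. Let \(b\) be a standard basis vector and let \(0 \le t \le L\). The slab
  \(S = Q \setminus (Q + tb)\) has volume \(tL^{d-1}\), and \((Q + tb) \setminus Q = S + Lb\). Two
  applications of the cocycle identity give
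  \begin{align*}
    L^{d}\gamma(x, x + tb) &= \int_{Q + tb} \beta(x, x+s)\, ds - \int_{Q} \beta(x, x+s)\, ds\\
                           &= \int_{S} \beta(x + s,\, x + s + Lb)\, ds.
  \end{align*}
  By Lemma~\ref{lem:rounding}(b), \(|\gamma(x, x+tb)| \le 2t/L\). Any two points \(x, y\) of an orbit
  are joined by a chain of segments parallel to the axes, each of length at most \(L\) and of total
  length at most \(d|y - x|\). Summing along this chain proves the estimate.
\end{proof}

\subsection{Integer grids}
\label{sec:grids}

As in~\cite{Slutsky}, an \textbf{integer grid} for a free flow is a Borel set that meets each orbit
in exactly one orbit of the subgroup \(\Z^{d}\). We can now recover~\cite[Theorem~3.12]{Slutsky}.

\begin{theorem}
  \label{thm:grid}
  For every \(\alpha > 1\) there is a free Borel \(\R^{d}\)-flow \((x,r) \mapsto x \oplus r\) on \(X\)
  that has orbit equivalence relation \(E\), admits an integer grid, and satisfies
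  \begin{equation}
    \label{eq:bi-Lipschitz}
    \alpha^{-1}\norm{r' - r} \le \norm{(x \oplus r') - (x \oplus r)} \le \alpha\norm{r' - r}
  \end{equation}
  for all \(x \in X\) and \(r, r' \in \R^{d}\). Here the difference of points is taken in the original
  flow.
\end{theorem}

\begin{proof}
  Let \(\epsilon = 1 - \alpha^{-1} \in (0,1)\). As all norms on \(\R^{d}\) are equivalent, we may take
  \(L\) in Lemma~\ref{lem:averaging} so large that \(\norm{\gamma(x,y)} \le \epsilon\norm{y - x}\) on
  \(E\). Consider the Borel cocycle
  \[ \sigma(x,y) = (y - x) + \gamma(x,y). \]
  Since \(1 - \epsilon = \alpha^{-1}\) and \(1 + \epsilon \le \alpha\), it satisfies
  \begin{equation}
    \label{eq:sigma}
    \alpha^{-1}\norm{y - x} \le \norm{\sigma(x,y)} \le \alpha\norm{y - x}.
  \end{equation}

  Given \(x \in X\) and \(r \in \R^{d}\), the equation \(\sigma(x, x+s) = r\) says that \(s\) is a fixed
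  point of the map \(s \mapsto r - \gamma(x, x+s)\). This map is a contraction of \(\R^{d}\), because
  \(\gamma(x,x+s') - \gamma(x,x+s) = \gamma(x+s,x+s')\). There is thus a unique point \(x \oplus r\) in
  the orbit of \(x\) such that
  \[ \sigma(x, x \oplus r) = r. \]
  By uniqueness and the cocycle identity, \(\oplus\) is a free action whose orbits are the
  \(E\)-classes. Its graph is Borel, so the action is Borel~\cite[14.12]{Kechris95}. Since
  \(\sigma(x \oplus r, x \oplus r') = r' - r\), Eq.~\eqref{eq:bi-Lipschitz} follows from
  Eq.~\eqref{eq:sigma}.

  Finally, Lemma~\ref{lem:rounding}(a) gives \(\sigma(x,y) \equiv u(y) - u(x)\), that is,
  \(u(x \oplus r) \equiv u(x) + r\). For the Borel set \(Z = u^{-1}(\Z^{d})\) this means that
  \begin{equation}
    \label{eq:grid}
    x \oplus r \in Z \iff r \in \Z^{d} - u(x),
  \end{equation}
  so \(Z\) is an integer grid for \(\oplus\).
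\end{proof}

\section{Special representation theorem}
\label{sec:special}

\subsection{Special flows}
\label{sec:special-flows}

We follow the conventions of~\cite[Section~4]{Slutsky}. Let \(T\) be a free Borel \(\Z^{d}\)-action on
a standard Borel space \(Z\). A \textbf{cocycle over \(T\)} is a Borel map
\(\rho : \Z^{d} \times Z \to \R^{d}\) with \(\rho(p+q,z) = \rho(p,T_{q}z) + \rho(q,z)\). It is
\textbf{\((\alpha^{-1},\alpha)\)-bi-Lipschitz} if
\[ \alpha^{-1}\norm{p - q} \le \norm{\rho(p,z) - \rho(q,z)} \le \alpha\norm{p - q} \]
for all \(p,q \in \Z^{d}\) and \(z \in Z\). A cocycle determines the \(\Z^{d}\)-action
\[ \hat{T}_{p}(z,r) = (T_{p}z,\, r + \rho(p,z)) \]
on \(Z \times \R^{d}\), which commutes with translations in the second coordinate. These translations
descend to the orbit space \((Z \times \R^{d})/\hat{T}\), equipped with the quotient Borel structure.
The resulting action is the \textbf{special flow} over \(T\) generated by \(\rho\).

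\subsection{The representation}
\label{sec:representation}

It remains to restrict the flow of Theorem~\ref{thm:grid} to its grid. This last step is the same as
in~\cite{Slutsky}, and we write out the isomorphism.

\begin{theorem}[Slutsky]
  \label{thm:main}
  For every free Borel \(\R^{d}\)-flow and every \(\alpha > 1\) there are a free Borel
  \(\Z^{d}\)-action \(T\) and an \((\alpha^{-1},\alpha)\)-bi-Lipschitz cocycle \(\rho\) over \(T\) such
  that the flow is Borel isomorphic to the special flow over \(T\) generated by \(\rho\).
\end{theorem}

\begin{proof}
  Take \(\oplus\), \(u\), and \(Z\) from the proof of Theorem~\ref{thm:grid}. For \(z \in Z\) and
  \(p \in \Z^{d}\) put
  \[ T_{p}z = z \oplus p, \qquad \rho(p,z) = z - T_{p}z. \]
  Then \(T\) is a free Borel action on \(Z\) whose orbits are the classes of \(E|_{Z}\). The map \(\rho\)
  is a cocycle over \(T\), and it is \((\alpha^{-1},\alpha)\)-bi-Lipschitz by
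  Eq.~\eqref{eq:bi-Lipschitz}.

  The Borel map \(\Phi : Z \times \R^{d} \to X\), \(\Phi(z,r) = z + r\), carries translations in the
  second coordinate to the given flow. One has \(\Phi(z',r') = \Phi(z,r)\) if and only if
  \(z' = T_{p}z\) for some \(p\) and \(r' = r + (z - T_{p}z)\). In other words, the fibers of \(\Phi\) are
  the orbits of \(\hat{T}\). By Eq.~\eqref{eq:grid}, the point \(\zeta(x) = x \oplus (-u(x))\) lies in
  \(Z\), so \(x \mapsto (\zeta(x), x - \zeta(x))\) is a Borel right inverse of \(\Phi\). Hence \(\Phi\)
  induces an equivariant bijection \((Z \times \R^{d})/\hat{T} \to X\) that is Borel in both
  directions.
\end{proof}

\end{document}
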